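\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rk}[theo]{Remark}
\newcommand{\reta}{\overline{\eta}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\str}{\operatorname{tr}_{\rm s}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Eta Invariant and Holonomy: the Optimal Sobolev Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai and Zhang attached an eta invariant to a smooth map from a closed spin manifold of even dimension $n$ into the unitary group, and identified its exponential with the holonomy of a determinant line bundle. We prove this holonomy theorem for every map of Sobolev class $W^{n/(n+1),\,n+1}$. Such a map may be discontinuous, and the Dirac operators involved have distributions as coefficients. We show that the heat kernel definitions of both sides nevertheless converge, with no subtraction. The class is optimal. In the stable range of ranks, the invariant extends continuously to $W^{\sigma,q}$ only when this space is contained in $W^{n/(n+1),\,n+1}$, and both sides can diverge for a H\"older map of exponent $n/(n+1)$.
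\end{abstract}

\section{Introduction}

The $\eta$-invariant of Atiyah, Patodi and Singer \cite{aps} measures the spectral asymmetry of a Dirac operator in odd dimensions. For a fibration over the circle, Witten's holonomy theorem \cite{w}, proved by Bismut--Freed \cite{bf} and Cheeger \cite{c}, computes its adiabatic limit from the determinant line bundle of the fibers.

Dai and Zhang found even dimensional counterparts of both. Let $X$ be a closed spin manifold of even dimension $n\geq2$, let $E$ be a Hermitian vector bundle with Hermitian connection, and let $g:X\to U(N)$ represent a class in $K^1(X)$. Their invariant $\reta(X,E,g)$ is defined by a boundary value problem on $[0,1]\times X$. It is the boundary term in their index theorem for Toeplitz operators \cite{dz1}. Let $D$ be the Dirac operator of $X$ twisted by $E\otimes\mathbb C^N$. The family
\begin{equation}\label{fam}
D_s=D+s\,c(g^{-1}dg),\qquad 0\leq s\leq1,
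\end{equation}
joins $D$ to $g^{-1}Dg$. Its inverse determinant line bundle therefore closes up over a circle, and the Bismut--Freed connection has a holonomy $\tau(g)$. The main result of \cite{dz2}, Theorem 4.2 there, is the following.

\begin{theo}[Dai--Zhang]\label{dz}
If $g$ is smooth and ${\rm ind}\,D_+=0$, then $\tau(g)=e^{2\pi i\reta(X,E,g)}$.
\end{theo}

\noindent{\bf Remark.} On a surface, $\reta(X,E,g)$ gives a spectral meaning to the Wess--Zumino term \cite{dz1}. The fields of finite energy in the WZW model are the maps of class $W^{1,2}$, and they need not be continuous.

\medskip
One is thus led to ask how regular $g$ has to be. Both sides of Theorem \ref{dz} are regularized by heat expansions, which use many derivatives of the coefficients. The proof also relies on the adiabatic limit theorem of Dai--Freed \cite{df}, which is a theorem about smooth families. The later extensions that we know of, whether of the invariant \cite{x,lw} or of Witten's theorem \cite{n}, concern smooth data as well.

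We answer this question for the whole Sobolev scale. Put
\[
p=n+1,\qquad \alpha=\frac n{n+1},\qquad \cG=W^{\alpha,p}(X,U(N)).
\]
Thus a measurable map $g:X\to U(N)$ belongs to $\cG$ when the measure
\begin{equation}\label{mu}
d\mu_g=\frac{|g(y)-g(z)|^{n+1}}{d(y,z)^{2n}}\,dy\,dz
\end{equation}
on $X\times X$ is finite. The class $\cG$ contains all maps in $W^{1,n}$ and all H\"older maps of exponent greater than $\alpha$.

Our main result, Theorem \ref{main}, says that for every $g\in\cG$ the eta invariant and the holonomy, each cut off at heat time $t$, converge as $t\to0$, and that the limits satisfy $\tau(g)=e^{2\pi i\reta(X,E,g)}$. It also gives the rate of convergence. There is no hypothesis on kernels. With a suitable boundary condition there is none on the index either.

Theorem \ref{sharp} shows that this is best possible when $N>n/2$. The invariant $e^{2\pi i\reta}$ extends continuously from smooth maps to $W^{\sigma,q}(X,U(N))$ if and only if
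\begin{equation}\label{range}
(\sigma,q)=(\alpha,n+1),\qquad\text{or}\qquad \sigma>\alpha\ \text{ and }\ \sigma q\geq n,
\end{equation}
and all these spaces lie in $\cG$. Moreover there is a map $g\in C^{\alpha}$ for which all the operators are defined, but neither limit exists.

The same threshold is known for the distributional Jacobian, from the work of Bourgain--Brezis--Mironescu \cite{bbm} and Brezis--Nguyen \cite{bng}. Their results suggest that the Wess--Zumino term should be continuous on $\cG$, and our counterexamples adapt the constructions of \cite{bng}. Toeplitz indices of H\"older symbols have also been computed, see \cite{go}. The new point here is the convergence of the spectral invariants. It comes from a local cancellation: at scale $\ep=\sqrt t$, the relevant traces vanish to order $n+1$ in $\ep$ and the oscillation of $g$ taken together. We obtain $n$ of these orders by a reflection argument in the spirit of Gilkey \cite{gi} and Atiyah--Bott--Patodi \cite{abp}. The last order comes from the symmetry $g\mapsto g^{-1}$.

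Section 2 constructs the operators and the regularized invariants for nonsmooth $g$. Section 3 contains the cancellation lemma. The holonomy theorem is proved in Section 4 and its optimality in Section 5. A few remarks close the paper.

\section{The eta invariant and the holonomy for nonsmooth maps}

The operators can be defined on a larger class than $\cG$. For $n<q<2n$ let $\cG_q=W^{n/q,q}(X,U(N))$, with the topology of the Sobolev norm. Then $\cG=\cG_{n+1}$. Smooth maps are dense in $\cG_q$, see \cite{bn,bm}.

We use the Besov spaces
\[
\cB_\nu=B^{n/q-\nu}_{q,\infty}\quad(\nu>0),\qquad \cB_0=B^{n/q}_{q,\infty}\cap L^\infty,
\]
and write $H^\sigma$ for the $L^2$ Sobolev spaces. One has $W^{n/q-\nu,q}\subset\cB_\nu$ for $0<\nu<n/q$. Differentiation maps $\cB_\nu$ to $\cB_{1+\nu}$ and $W^{n/q,q}$ to $\cB_1$. For $\nu,\nu'\geq0$, multiplication is bounded as follows:
\begin{align}
\cB_\nu\cdot H^\sigma&\subset H^{\sigma-\nu}&&\text{if }\ \nu-n/q<\sigma<n/q,\label{p1}\\
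\cB_\nu\cdot\cB_{\nu'}&\subset\cB_{\nu+\nu'}&&\text{if }\ \nu+\nu'<2n/q.\label{p2}
\end{align}
These are the standard consequences of the paraproduct decomposition and Bernstein's inequality; see \cite[Chapter 2]{bcd} or \cite[Chapter 4]{rs}.

Let $\Gamma$ be the grading of the spinors on $X$, and write $\str=\Tr(\Gamma\,\cdot)$. As in \cite{df}, we orient $[0,1]\times X$ so that $c(\partial/\partial x)=-i\Gamma$. The Dirac operator of the cylinder is then
\[
-i\Gamma\partial_x+D=-i\Gamma(\partial_x+D_X),\qquad D_X=i\Gamma D=e^{i\pi\Gamma/4}De^{-i\pi\Gamma/4}.
\]
Let $P_+$ and $P_-$ be the projections onto the positive and negative spectral subspaces of $D_X$.

\begin{lem}\label{mult}
For $g\in\cG_q$ the operators
\[
A_g=g^{-1}[D,g]:H^{1/2}\to H^{-1/2},\qquad g^{-1}P_\pm g-P_\pm:L^2\to L^2
\]
are symmetric and compact, and they are norm continuous in $g$.
\end{lem}

\begin{proof}
Symmetry is clear. The norms of $[D,w]=c(dw)$ and of $[P_\pm,w]$ between the indicated spaces are at most $C\|w\|_{W^{n/q,q}}$. For the first this is \eqref{p1}. For the second it follows from $W^{n/q,q}\subset{\rm BMO}$ and the commutator theorem of \cite{crw}, in its form for pseudodifferential operators \cite{t}. By approximation with smooth $w$, both commutators are compact.

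If $g_k\to g$ in $\cG_q$, then $g_k^{\pm1}\to g^{\pm1}$ strongly on $L^2$. These operators are uniformly bounded on $H^{-1/2}$ by \eqref{p1}, so they converge strongly there too. Composing with a compact operator turns strong convergence into norm convergence.
\end{proof}

We now read \eqref{fam} as $D_s=D+sA_g$. The maps $D_s\pm i:H^{1/2}\to H^{-1/2}$ are injective and Fredholm of index zero, hence invertible. So $D_s$ is self-adjoint on $\{u\in H^{1/2}:D_su\in L^2\}$, and $D_1=g^{-1}Dg$.

On the cylinder we consider, for a continuous real function $\varphi$ on $I=[0,1]$, the boundary problem
\begin{equation}\label{cyl}
\cD_{g,\varphi}=-i\Gamma\partial_x+D+\varphi(x)A_g,\qquad
(u(0),gu(1))\in\mathcal L=(\im P_-\oplus\im P_+)+\ell .
\end{equation}
Here $\ell\subset\ker D\oplus\ker D$ is one of the following two subspaces. If ${\rm ind}\,D_+=0$, one may take $\ell_L=L^\perp\oplus L$ for a Lagrangian subspace $L$ of $\ker D$. This is the choice of \cite{dz1,dz2}. Whatever the index, one may take $\ell_-=\{(\xi,-\xi):\xi\in\ker D\}$. In both cases $\Gamma\oplus(-\Gamma)$ maps $\mathcal L$ onto $\mathcal L^\perp$. Put
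\[
\cW=L^2(I,H^{1/2})\cap H^1(I,H^{-1/2}).
\]
This space embeds in $C(I,L^2)$ and in $H^{1/2}(I\times X)$, and integration by parts in $x$ is valid on it \cite[Chapter 1]{lm}.

\begin{lem}\label{sa}
Let $g\in\cG_q$. Then $\cD_{g,\varphi}$ is self-adjoint on the space of $u\in\cW$ that satisfy the boundary condition and have $\cD_{g,\varphi}u\in L^2$. The resolvent $(\cD_{g,\varphi}-i)^{-1}:L^2\to\cW$ is norm continuous in $(g,\varphi)$.
\end{lem}

\begin{proof}
Let $\Pi_g$ be the orthogonal projection of $L^2\oplus L^2$ with kernel $(1\oplus g^{-1})\mathcal L$. By Lemma \ref{mult} and the finite dimensionality of $\ell$, it is norm continuous in $g$, and $\Pi_g-\Pi_1$ is compact. Consider
\begin{equation}\label{bvp}
\cW\to L^2(I,H^{-1/2})\oplus\im\Pi_g,\qquad
u\mapsto\big((\cD_{g,\varphi}\pm i)u,\ \Pi_g(u(0),u(1))\big).
\end{equation}
For $g=1$, and with $\pm i$ omitted, this is an isomorphism. Indeed, on an eigenspace $D_X=\lambda>0$ one solves $u'+\lambda u=F$ with $u(0)$ given, and
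\[
\lambda\|u\|^2+\lambda^{-1}\|u'\|^2\leq C\big(|u(0)|^2+\lambda^{-1}\|F\|^2\big).
\]
For $\lambda<0$ one solves from $x=1$. On $\ker D$ one uses that $\ell$ is complementary to the diagonal.

The terms $\pm i$ and $\varphi A_g$ are compact from $\cW$ to $L^2(I,H^{-1/2})$; for the second, approximate $A_g$ by smoothing operators of finite rank. So \eqref{bvp} is Fredholm, and its index is that of $\Pi_g:\im\Pi_1\to\im\Pi_g$. The kernel and cokernel of the latter are $\im\Pi_1\cap\ker\Pi_g$ and $\ker\Pi_1\cap\im\Pi_g$. They are exchanged by $\Gamma\oplus(-\Gamma)$, so the index is zero.

Integration by parts shows that $\langle\cD_{g,\varphi}u,u\rangle$ is real when $u\in\cW$ satisfies the boundary condition. Hence \eqref{bvp} is injective, and so invertible. This proves self-adjointness. Continuity near a given $g_*$ follows on identifying $\im\Pi_g$ with $\im\Pi_{g_*}$ by $\Pi_{g_*}$.
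\end{proof}

In dimension at most $n+1$, the inclusion $H^{1/2}\subset L^2$ belongs to the Schatten class $\mathcal S_{2n+3}$. The resolvents of $\cD_{g,\varphi}$ and $D_s$ are therefore continuous with values in this class. For a Schwartz function $f$, write $f(\lambda)=(\lambda-i)^{-m}f_m(\lambda)$ with $m=2n+5$. One sees that $f(\cD_{g,\varphi})$ is continuous in trace norm. The same holds for $f(D_s)$ as an operator from $H^{-1/2}$ to $H^{1/2}$. In particular $\str[A_gf(D_s)]$ is defined and is continuous in $(g,s)$.

Fix a smooth $\psi:I\to[0,1]$ equal to $1$ near $0$ and to $0$ near $1$, and put $\cD_g=\cD_{g,1-\psi}$.

\begin{defi}
For $g\in\cG_q$ and $t>0$, set
\begin{align}
\reta_t(X,E,g)={}&\frac12\dim\ker\cD_g+\frac1{2\sqrt\pi}\int_t^\infty\Tr\big[\cD_ge^{-r\cD_g^2}\big]\frac{dr}{\sqrt r}\notag\\
&-{\rm sf}\{\cD_{g,1-r\psi};\ 0\leq r\leq1\}.\label{etat}
\end{align}
\end{defi}

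The spectral flow is defined by Lemma \ref{sa}. The contribution of an eigenvalue to the first line of \eqref{etat} decays rapidly at infinity, and it is continuous except for a unit jump at zero. So $e^{2\pi i\reta_t}$ is continuous on $\cG_q$.

We turn to the holonomy. For $b>0$ outside the spectrum of $D_s^2$, let $P_s^b$ be the spectral projection of $D_s^2$ for $[0,b)$, with graded image $K_s^{b,+}\oplus K_s^{b,-}$. The Hermitian lines $\det K_s^{b,+}\otimes(\det K_s^{b,-})^{-1}$ patch to a line bundle $\mathbb L\to[0,1]$. Two cuts $b<b'$ are identified through the determinant of the unitary $D_s/|D_s|$ on the intermediate eigenspaces. Let $\nabla^b$ be the connection induced by orthogonal projection, and define
\begin{equation}\label{conn}
\nabla^{(t)}=\nabla^b+\frac12\str\Big[A_gD_s^{-1}\big(e^{-tD_s^2}-P_s^b\big)\Big]ds.
\end{equation}
The function of $D_s$ that occurs here is understood to be zero on $\ker D_s$.

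These formulas agree on overlaps. To see this, let $\vartheta$ be the argument of $\det D_{s,+}$ in parallel orthonormal frames of the intermediate eigenspaces. The transition function is $e^{-i\vartheta}$, and
\[
\tfrac12\str\big[A_gD_s^{-1}(P_s^{b'}-P_s^b)\big]=-i\,\partial_s\vartheta .
\]
The supertrace in \eqref{conn} is purely imaginary, so $\nabla^{(t)}$ is unitary.

\begin{defi}
Let $\tau_t(g)\in U(1)$ be the parallel transport $\mathbb L_0\to\mathbb L_1$ of $\nabla^{(t)}$, followed by the isomorphism $\mathbb L_1\to\mathbb L_0$ induced by $g$.
\end{defi}

By the resolvent formula, $P_s^b$ and $\partial_sP_s^b$ are continuous in $(g,s)$. Hence $\tau_t$ is continuous on $\cG_q$. From \eqref{conn},
\begin{equation}\label{dtau}
\frac d{dt}\log\tau_t(g)=\frac12\int_0^1\str\big[A_gD_se^{-tD_s^2}\big]ds.
\end{equation}
For smooth $g$, the unit circle bundle of $\mathbb L$ is that of the inverse determinant line bundle with its Quillen metric, and $\nabla^{(t)}$ tends to the Bismut--Freed connection as $t\to0$, see \cite{bf}.

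The operator $\cD_1$ of the constant map $g=1$ is invertible, and its spectrum is symmetric. Indeed, on the modes orthogonal to $\ker D$ it anticommutes with $P_+-P_-$. On the modes in $\ker D$ it anticommutes with the reflection in $L$ if $\ell=\ell_L$, and it has the eigenvalues $(2k+1)\pi$, $k\in\mathbb Z$, with equal multiplicities if $\ell=\ell_-$.

The index hypothesis in Theorem \ref{dz} is now easy to remove. Another way of doing so, by a mapping torus, is indicated in \cite[Section 5]{dz2}.

\begin{lem}\label{smooth}
Let $g$ be smooth, and let $\reta(\cD_g)$ be the usual reduced eta invariant. For either choice of $\ell$, one has $\tau(g)=e^{2\pi i\reta(\cD_g)}$.
\end{lem}

\begin{proof}
Our operator extends the usual self-adjoint realization, so the two coincide. For $\ell_L$ the claim is Theorem \ref{dz}. A change of Lagrangian subspace in the kernel of the boundary operator multiplies $e^{2\pi i\reta}$ by a determinant that depends only on the two subspaces \cite{lew,mu}, \cite[Theorem 1.4]{df}. For the change from $\ell_L$ to $\ell_-$ this factor is thus independent of $g$, and taking $g=1$ shows that it equals one. If the index is nonzero, apply this result to $X\sqcup(-X)$ and the map $g\sqcup1$. The second component contributes the factor $1$ to each side.
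\end{proof}

\section{A cancellation lemma}

All data in this section are smooth. What matters is which norms enter the estimates. From now on the spaces $\cB_\nu$ are taken with $q=p=n+1$, and
\[
\nu_0=\frac1{5(n+4)}.
\]
We write $\|f\|$ for a fixed Schwartz norm of $f$, of sufficiently high order depending only on $n$.

Let $T_0$ be a Dirac operator on a closed manifold of dimension at most $n+1$, and define the Sobolev norms by powers of $(1+T_0^2)^{1/2}$. For a differential operator $V$ of order at most one, put
\[
|V|_\nu=\sup_{2/5\leq\sigma\leq3/5}\|V\|_{H^\sigma\to H^{\sigma-1-\nu}}.
\]
The following lemma needs smallness in the norm $|\cdot|_0$, but it gives bounds in the weaker norm $|\cdot|_{\nu_0}$. Without this gain we would lose a logarithm in the class $\cG$.

\begin{lem}\label{tame}
Let $V,V_0,\dots,V_k$ be differential operators of order at most one, all symmetric except possibly $V_0$, with $k\leq n+3$. Suppose that $T=T_0+V$ is elliptic and $|V|_0<1/2$. Then
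\[
\Big|\partial_{r_1}\cdots\partial_{r_k}\big|_{r=0}\Tr\Big[V_0f\Big(T+\sum_{j=1}^kr_jV_j\Big)\Big]\Big|
\leq C\|f\|\prod_{j=0}^k|V_j|_{\nu_0},
\]
where $C$ depends only on $T_0$ and $n$.
\end{lem}

\begin{proof}
Put $R_z=(T-z)^{-1}$ and let $2/5\leq\sigma\leq3/5$. A Neumann series gives $\|R_i\|_{H^{\sigma-1}\to H^\sigma}\leq2$. Since $R_z=R_i+(z-i)R_i^2+(z-i)^2R_iR_zR_i$, it follows that
\begin{equation}\label{res}
\|R_z\|_{H^{\sigma-1}\to H^\sigma}+\|R_z\|_{\mathcal S_{2n+3}}\leq C\Lambda(z),\qquad
\Lambda(z)=\frac{1+|z|^2}{|\im z|}.
\end{equation}
A product of at least $2n+5$ resolvents is therefore of trace class from $H^{-3/5}$ to $H^{3/5}$. The two outer factors lead into and out of $L^2$, and H\"older's inequality applies to the others.

Let $m=(n+4)(2n+5)$ and $f_m(\lambda)=(\lambda-i)^mf(\lambda)$. The Helffer--Sj\"ostrand formula \cite[Chapter 8]{ds} gives
\[
f(T)=\frac1\pi\int_{\mathbb C}\bar\partial\tilde f_m(z)\,R_i^mR_z\,d^2z .
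\]
The almost analytic extension $\tilde f_m$ can be chosen so that $\int|\bar\partial\tilde f_m|\Lambda^{n+4}\,d^2z\leq C\|f\|$. After differentiation we must estimate traces of words $V_0Q_0V_1Q_1\cdots V_kQ_k$, up to the order of $V_1,\dots,V_k$. Each block $Q_j$ is a nonempty product of resolvents $R_i$ and $R_z$. At most $k+1$ factors $R_z$ occur in a word, and some block has at least $2n+5$ factors.

Move that block to the left by cyclicity, and apply the rest of the word to $H^{3/5}$. Each $V_j$ loses $1+\nu_0$ derivatives, and each block regains one by \eqref{res}. Since $(k+1)\nu_0\leq1/5$, every $V_j$ is applied to a space $H^\sigma$ with $2/5\leq\sigma\leq3/5$, and we end in $H^{-3/5}$. The trace of the word is thus at most $C\Lambda(z)^{k+1}\prod_j|V_j|_{\nu_0}$. Now integrate in $z$.
\end{proof}

Let $\mathbb B=\{|y|<4\}\subset\mathbb R^n$. A \emph{geometric datum} is a triple $\gamma=(h,\omega,\rho)$ on $\overline{\mathbb B}$, consisting of a real symmetric $2$-tensor, a $\mathfrak u({\rm rk}\,E)$-valued one-form and a real function. A \emph{potential} is a $\mathfrak u(N)$-valued one-form $a$ on $\overline{\mathbb B}$. On $\mathbb B$ we give $\cB_\nu$ the norm obtained by restriction from $\mathbb R^n$, so that \eqref{p2} still holds. All norms are chosen $O(n)$-invariant. For a small constant $c_0>0$, fixed in Lemma \ref{model}, put
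\[
\Omega=\{(\gamma,a):\|\gamma\|_{C^2}+\|a\|_{\cB_1}<c_0\},\qquad
\|(\gamma,a)\|_{\rm w}=\|\gamma\|_{C^2}+\|a\|_{\cB_{1+\nu_0}}.
\]
A matrix function $w$ defines the potential $a(w)=\frac12(w^*dw-dw^*\,w)$. It equals $w^{-1}dw$ when $w$ is unitary.

\begin{defi}
A function $\Phi:\Omega\to\mathbb C$ is \emph{admissible with bound $K$} if it has the following two properties.

(i) It is smooth on each finite dimensional subspace. At every point of $\Omega$, its derivatives of orders $0,\dots,n+1$ are multilinear forms of norm at most $K$ for $\|\cdot\|_{\rm w}$.

(ii) $\Phi(R^*\gamma,R^*a)=-\Phi(\gamma,a)$ for every reflection $R\in O(n)$.

\noindent We call $\Phi$ \emph{odd} if moreover $\Phi(\gamma,a(w^{-1}))=-\Phi(\gamma,a(w))$ for unitary $w$, whenever both sides are defined.
\end{defi}

\begin{lem}\label{cancel}
There is $\nu\in(0,\nu_0)$, depending only on $n$, with the following property. Let $\Phi$ be admissible with bound $K$. Let $w:\overline{\mathbb B}\to U(N)$ and $\gamma$ satisfy
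\[
(\gamma,a(w))\in\Omega,\qquad \|\gamma\|_{C^2}\leq\delta^2,\qquad \|w-1\|_{\cB_\nu}\leq\delta\leq1.
\]
Then $|\Phi(\gamma,a(w))|\leq CK\delta^n$. If $\Phi$ is odd, then $|\Phi(\gamma,a(w))|\leq CK\delta^{n+1}$.
\end{lem}

\begin{proof}
We first replace $\Phi$ by a polynomial in $\gamma$ and the skew-Hermitian function $u=\frac12(w-w^{-1})$. Let $Q(\zeta)$ be the Taylor polynomial of degree $n$ of $\zeta+\sqrt{1+\zeta^2}$. The Laurent polynomial $z-Q(\frac12(z-z^{-1}))$ is divisible by $(z-1)^{n+1}$. With $v=w-1$ we have $w^{-1}=1+v^*$. So $w-Q(u)$ is a universal polynomial in $v,v^*$ with no terms of degree at most $n$.

Consequently $a(w)$ and $a(w)-a(Q(u))$ are sums of monomials in $v,v^*$, and $a(Q(u))$ is a sum of monomials in $u$. In each monomial exactly one factor is differentiated. Let $d$ be the largest degree that occurs, and put $\nu=\nu_0/d$. Since $1+\nu_0<2\alpha$, rule \eqref{p2} bounds each monomial in $\cB_{1+\nu_0}$ by the product of the $\cB_\nu$ norms of its factors. In particular,
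\[
\|a(w)\|_{\cB_{1+\nu_0}}\leq C\delta,\qquad \|a(w)-a(Q(u))\|_{\cB_{1+\nu_0}}\leq C\delta^{n+1}.
\]
Let $\cP(\gamma,u)$ be the Taylor polynomial of degree $n$ of $\Phi$ at the origin, evaluated at $(\gamma,a(Q(u)))$. As $\Omega$ is convex, Taylor's formula gives
\begin{equation}\label{taylor}
|\Phi(\gamma,a(w))-\cP(\gamma,u)|\leq CK\delta^{n+1}.
\end{equation}
For this step the weaker hypothesis $\|\gamma\|_{C^2}\leq\delta$ is enough.

Let $\cP_{r,k}$ be the part of $\cP$ of degree $r$ in $\gamma$ and degree $k$ in $u$. Then
\[
|\cP_{r,k}(\gamma,u)|\leq CK\|\gamma\|_{C^2}^r\|u\|_{\cB_\nu}^k\leq CK\delta^{2r+k}.
\]
We claim that $\cP_{r,k}=0$ if $2r+k<n$. The polarization of $\cP_{r,k}$ is a multilinear form in $\gamma_1,\dots,\gamma_r,u_1,\dots,u_k$. It is continuous for the $C^2$ norms, and it changes sign under reflections. Polynomials are dense in $C^2(\overline{\mathbb B})$ and are spanned by powers of linear forms. So it suffices to evaluate the form when each $u_j$ has the shape $\xi(y)^eb$, and each $\gamma_j$ has a single nonzero component, of one of the shapes
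\[
h=\xi(y)^e\,\xi'\otimes\xi',\qquad \omega=\xi(y)^e\,\xi'\otimes b,\qquad \rho=\xi(y)^e.
\]
Here $\xi,\xi'$ are constant covectors, $e\geq0$, and $b$ is a constant skew-Hermitian matrix. At most $2r+k<n$ covectors occur in all, so they lie in a hyperplane. The reflection in this hyperplane fixes every argument. Hence the value is zero. This proves the claim and the first assertion.

Suppose now that $\Phi$ is odd, and fix any $\gamma$ and any smooth skew-Hermitian $u$. For small real $\theta$ the function $w_\theta=\theta u+\sqrt{1+\theta^2u^2}$ is unitary, its skew-Hermitian part is $\theta u$, and $w_{-\theta}=w_\theta^{-1}$. By \eqref{taylor},
\[
\cP(\theta'\gamma,\theta u)+\cP(\theta'\gamma,-\theta u)=O\big((|\theta|+|\theta'|)^{n+1}\big).
\]
So $\cP_{r,k}=0$ when $k$ is even and $r+k\leq n$. Since $n$ is even, this includes every term with $2r+k=n$.
\end{proof}

We now describe the functions to which the lemma will be applied. Give the sphere $Y=\mathbb R^n\cup\{\infty\}$ an $O(n)$-invariant metric that is Euclidean on $\mathbb B$. Fix radial functions $\beta,\chi\in C_c^\infty(\mathbb B)$ such that $\beta=1$ for $|y|\leq3$, while $\chi\geq0$ is supported in $|y|<1$ and has integral one. Let $\beta_1,\chi_1$ be their analogues in one variable, viewed on $S^1=\mathbb R/10\mathbb Z$.

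Let $D^\gamma$ be the Dirac operator of $Y$ with $\beta h$ added to the metric, twisted by $d+\beta\omega$ and by $\mathbb C^N$. Let $A^{\gamma,a}=c(\beta a)$, with the Clifford multiplication of this metric. We let these operators act on one Hilbert space in the usual way. Orthonormal frames are identified by $(1+\beta h)^{-1/2}$, and sections are multiplied by the square root of the volume density. For an odd Schwartz function $f$, for $s\in[0,1]$, and for a real function $\phi$ on $S^1$ with $\|\phi\|_{C^1}\leq1$, put
\begin{align*}
\Psi(\gamma,a)&=\int_0^1\str\big[(1+\rho)\chi A^{\gamma,a}f(D^\gamma+sA^{\gamma,a})\big]ds,\\
F_{s,\phi}(\gamma,a)&=\Tr\big[(1+\rho)\chi\chi_1\,f\big(-i\Gamma\partial_x+D^\gamma+(s+\phi)A^{\gamma,a}\big)\big].
\end{align*}
The second trace is taken on $S^1\times Y$. Finally, let $\phi_0(x)=x\beta_1(x)$ and $G_s=\partial_r|_{r=0}F_{s,r\phi_0}$.

\begin{lem}\label{model}
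If $c_0$ is small enough, then the following hold.

{\rm(a)} $F_{s,0}=0$. For $j=1,2$, the $j$-th derivative of $F_{s,\phi}$ with respect to $\phi$ in a direction $\tilde\phi$ is admissible with bound $C\|f\|\,\|\tilde\phi\|_{C^1}^j$.

{\rm(b)} $\Psi$ and $\int_0^1G_s\,ds$ are admissible and odd, with bound $C\|f\|$.
\end{lem}

\begin{proof}
The coefficients of $D^\gamma-D^0$ are smooth functions of $\beta\omega$ and the one-jet of $\beta h$. The operator $A^{\gamma,a}$ is linear in $\beta a$, with coefficients smooth in $\beta h$. Functions of class $C^1$ multiply $H^\sigma$ for $|\sigma|\leq1$. Moreover $1+\nu_0-\alpha<2/5$ and $3/5<\alpha$, so \eqref{p1} gives
\[
|A^{\gamma,a}|_0\leq C\|a\|_{\cB_1},\qquad |A^{\gamma,a}|_{\nu_0}\leq C\|a\|_{\cB_{1+\nu_0}},
\]
and likewise for the derivatives in $\gamma$. The same bounds hold on $S^1\times Y$, by the inclusion $H^\sigma(S^1\times Y)\subset L^2(S^1,H^\sigma(Y))$ for $\sigma\geq0$ and its dual. For small $c_0$, Lemma \ref{tame} and the chain rule give property (i) in all cases.

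Pulling back the data by a reflection has the same effect as reversing the orientation of $Y$, that is, replacing $\Gamma$ by $-\Gamma$. This changes the sign of $\Psi$. It changes the operator $T$ in the definition of $F_{s,\phi}$ to $-\Gamma T\Gamma$. Since $f$ is odd, it changes the sign of $F_{s,\phi}$ too. This is (ii). If $\phi=0$, then the map $x\mapsto-x$ also conjugates $T$ to $-\Gamma T\Gamma$, so $F_{s,0}=0$.

It remains to check oddness, for which we assume here and below that
\begin{equation}\label{band}
\operatorname{supp}\hat f\subset[-1,1];
\end{equation}
the oddness in (b) is asserted, and will be used, only for such $f$. For unitary $w$ we have, on $|y|\leq3$,
\[
A^{\gamma,a(w^{-1})}=-wA^{\gamma,a(w)}w^{-1},\qquad
D^\gamma+sA^{\gamma,a(w^{-1})}=w\big(D^\gamma+(1-s)A^{\gamma,a(w)}\big)w^{-1}.
\]
By \eqref{band} and finite propagation speed \cite{cgt}, our traces depend only on the operators over $|y|\leq2$. So $\Psi$ is odd, and $F_{s,\phi}(\gamma,a(w^{-1}))=F_{1-s,-\phi}(\gamma,a(w))$. Hence $G_s(\gamma,a(w^{-1}))=-G_{1-s}(\gamma,a(w))$, and we integrate in $s$.
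\end{proof}

\section{The holonomy theorem}

For $g\in\cG$ and $\ep>0$, put
\[
\Theta_1(f,\ep)=\Tr f(\ep\cD_g),\qquad \Theta_2(f,\ep)=\ep\int_0^1\str[A_gf(\ep D_s)]\,ds .
\]
Write $d$ for the distance function on $X\times X$, and let $\nu$ be as in Lemma \ref{cancel}.

\begin{prop}\label{est}
Every point of $\cG$ has an open neighborhood $\mathcal U$ on which
\begin{equation}\label{key}
|\Theta_1(f,\ep)|+|\Theta_2(f,\ep)|\leq C\|f\|\Big(\ep+\iint_{d\leq8\ep}(d/\ep)^{\nu p}\,d\mu_g\Big)
\end{equation}
for all $\ep>0$ and all odd Schwartz functions $f$ satisfying \eqref{band}. The constant does not depend on $g\in\mathcal U$, $f$ or $\ep$.
\end{prop}

\begin{proof}
The density \eqref{mu} depends continuously on $g$ in $L^1(X\times X)$. We can therefore choose $\mathcal U$ and $\ep_0$ so that $\ep_0$ and $\sup_{g\in\mathcal U}\mu_g\{d\leq8\ep_0\}$ are as small as needed below. We may also assume that the resolvent bounds of Section 2 are uniform on $\mathcal U$. These bounds show that the left side of \eqref{key} is at most $C\|f\|\ep$ for $\ep\geq\ep_0$. So let $\ep<\ep_0$. Both sides of \eqref{key} are continuous in $g$, so we may assume that $g$ is smooth.

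\smallskip
\emph{Rescaling.} For $y\in X$, pull everything back to $\mathbb B$ by $\xi\mapsto\exp_y(\ep\xi)$, using an oriented orthonormal frame at $y$ and the radial trivialization of $E$. After division by $\ep^2$ the metric is $1+h_y$, and the connection is $d+\omega_y$. The function
\[
J_\ep(z)=\ep^{-n}\int_X\chi(d(y,z)/\ep)\,dy
\]
is $1+O(\ep^2)$ in $C^2(X)$. Write the pullback of $J_\ep^{-1}$ as $1+\rho_y$. Then $\gamma_y=(h_y,\omega_y,\rho_y)$ satisfies $\|\gamma_y\|_{C^2}\leq C\ep^2$.

Let $g_y$ be the pullback of $g$. Choose $\xi_0\in\overline{\mathbb B}$ minimizing $\|g_y-g_y(\xi_0)\|_{L^p(\mathbb B)}$, and put $w_y=g_y(\xi_0)^{-1}g_y$. Then $a_y=a(w_y)$ is the pullback of $g^{-1}dg$. By the choice of $\xi_0$, the $W^{\alpha-\nu,p}(\mathbb B)$ norm of $w_y-1$ is controlled by its seminorm. Hence, for a suitable constant $C_1$, the number
\[
\delta(y)=C_1\ep+C_1\Big(\iint_{B(y,4\ep)^2}(d/\ep)^{\nu p}\,d\mu_g\Big)^{1/p}
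\]
satisfies $\|w_y-1\|_{\cB_\nu}\leq\delta(y)$ and $\|\gamma_y\|_{C^2}\leq\delta(y)^2$. By \eqref{p2},
\[
\|a_y\|_{\cB_1}\leq C\|w_y\|_{\cB_0}\|dw_y\|_{\cB_1}\leq C\mu_g\{d\leq8\ep_0\}^{1/p}.
\]
Our choices thus ensure that $\delta(y)\leq1$ and $(\gamma_y,a_y)\in\Omega$. Fubini's theorem gives
\[
\ep^{-n}\int_X\delta(y)^{n+1}dy\leq C\Big(\ep+\iint_{d\leq8\ep}(d/\ep)^{\nu p}\,d\mu_g\Big).
\]
So it suffices to prove that
\begin{equation}\label{loc}
|\Theta_j(f,\ep)|\leq C\|f\|\,\ep^{-n}\int_X\delta(y)^{n+1}dy,\qquad j=1,2.
\end{equation}

\emph{The estimate of $\Theta_2$.} Insert $1=\ep^{-n}\int_XJ_\ep^{-1}\chi(d(y,\cdot)/\ep)\,dy$ into the trace. Finite propagation speed gives
\[
\Theta_2(f,\ep)=\ep^{-n}\int_X\Psi(\gamma_y,a_y)\,dy.
\]
Now \eqref{loc} follows from Lemma \ref{model}(b) and Lemma \ref{cancel}.

\smallskip
\emph{The boundary of the cylinder.} Extend $\varphi=1-\psi$ to $\mathbb R$ by constants. Let $k(x,z)$ be the pointwise trace of the kernel of $f(\ep(-i\Gamma\partial_x+D+\varphi A_g))$ on $\mathbb R\times X$. It vanishes if $\varphi$ is constant near $[x-\ep,x+\ep]$, by the argument that gave $F_{s,0}=0$. We claim that
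\begin{equation}\label{int}
\Theta_1(f,\ep)=\int_{\mathbb R\times X}k.
\end{equation}
Put $x_*=\min(x,1-x)$. We may assume that $\varphi$ is constant on each of the two collars where $x_*\leq4\ep_0$. Lipschitz functions of $x_*$ take the same value at both ends, so they preserve the domain of $\cD_g$, and $\|[\cD_g,x_*]\|\leq1$. The usual energy estimate then shows that $e^{ir\cD_g}$ propagates with speed at most one in the variable $x_*$.

On $\{x_*\geq2\ep_0\}$, the pointwise trace of $f(\ep\cD_g)$ is therefore $k$. On the collars, the unitary equal to $1$ near $x=0$ and to $g$ near $x=1$ conjugates $\cD_g$ to $\cD_1$, boundary conditions included. So the contribution of $\{x_*<2\ep_0\}$ is the same as for the constant map. For that map, the total trace vanishes by spectral symmetry, and $k=0$. Hence the contribution is zero, which proves \eqref{int}.

\smallskip
\emph{The estimate of $\Theta_1$.} For $r\in\mathbb R$ put $\phi^r(x)=\beta_1(x)(\varphi(r+\ep x)-\varphi(r))$. This function vanishes for $r\notin[0,1]$, and $\phi^r=\ep\varphi'(r)\phi_0+O(\ep^2)$ in $C^1$. Localizing \eqref{int} in both variables, we obtain
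\[
\Theta_1(f,\ep)=\ep^{-n-1}\int_X\int_0^1F_{\varphi(r),\phi^r}(\gamma_y,a_y)\,dr\,dy.
\]
By Lemma \ref{model}(a) and Taylor's formula in $\phi$, with integral remainder,
\[
\int_0^1F_{\varphi(r),\phi^r}\,dr=\ep\int_0^1\varphi'(r)G_{\varphi(r)}\,dr+\ep^2\mathcal R_\ep
=\ep\int_0^1G_s\,ds+\ep^2\mathcal R_\ep,
\]
where $\mathcal R_\ep$ is admissible with bound $C\|f\|$. By Lemma \ref{model}(b) and Lemma \ref{cancel}, the value of this expression at $(\gamma_y,a_y)$ is at most
\[
C\|f\|\big(\ep\,\delta(y)^{n+1}+\ep^2\delta(y)^n\big)\leq C'\|f\|\,\ep\,\delta(y)^{n+1}.
\]
This proves \eqref{loc}.
\end{proof}

For $r>0$ put
\[
e_g(r)=r+\iint_{X\times X}\min\{1,r/d\}\,d\mu_g .
\]
As $r\to0$, this tends to zero, uniformly along any convergent sequence in $\cG$. Our main result is the following.

\begin{theo}\label{main}
Let $g\in W^{n/(n+1),\,n+1}(X,U(N))$, and take either choice of $\ell$ in \eqref{cyl}. Then the limits
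\[
\reta(X,E,g)=\lim_{t\to0}\reta_t(X,E,g)\in\mathbb R,\qquad \tau(g)=\lim_{t\to0}\tau_t(g)\in U(1)
\]
exist, and
\begin{equation}\label{hol}
\tau(g)=e^{2\pi i\reta(X,E,g)}.
\end{equation}
For smooth $g$ they are the usual invariants. The number $\reta(X,E,g)$ does not depend on $\psi$, and $\tau$ is continuous on $\cG$. With a constant that is locally uniform in $g$,
\begin{equation}\label{rate}
|\reta_t(X,E,g)-\reta(X,E,g)|+|\tau_t(g)-\tau(g)|\leq C\,e_g(\sqrt t).
\end{equation}
\end{theo}

\begin{proof}
Let $f(\lambda)=\lambda e^{-\lambda^2}$ and $t=\ep^2$. By \eqref{etat} and \eqref{dtau},
\begin{equation}\label{der}
\ep\frac d{d\ep}\reta_{\ep^2}=-\frac1{\sqrt\pi}\Theta_1(f,\ep),\qquad
\ep\frac d{d\ep}\log\tau_{\ep^2}=\Theta_2(f,\ep).
\end{equation}
Apply an even dyadic partition of unity to $\hat f$. This gives $f(\lambda)=\sum_{k\geq0}f^{(k)}(2^k\lambda)$, where the pieces $f^{(k)}$ are odd, satisfy \eqref{band}, and have $\|f^{(k)}\|\leq C4^{-k}$. The series converges in the Schwartz topology, so
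\[
|\Theta_j(f,\ep)|\leq\sum_k|\Theta_j(f^{(k)},2^k\ep)|,\qquad j=1,2.
\]
Since $\nu>0$, the integral of the bracket in \eqref{key} over $(0,r)$ against $d\ep/\ep$ is at most
\[
r+C\mu_g\{d\leq8r\}\leq Ce_g(r).
\]
Also $e_g(2^kr)\leq2^ke_g(r)$. Proposition \ref{est} therefore yields
\begin{equation}\label{abs}
\int_0^r\big(|\Theta_1(f,\ep)|+|\Theta_2(f,\ep)|\big)\frac{d\ep}\ep\leq C\sum_k4^{-k}e_g(2^kr)\leq C'e_g(r).
\end{equation}
With \eqref{der}, this proves the existence of the limits and the rate \eqref{rate}.

For fixed $t$, the functions $\tau_t$ and $e^{2\pi i\reta_t}$ are continuous on $\cG$. By \eqref{rate} they converge uniformly along convergent sequences. So both sides of \eqref{hol} are continuous on $\cG$.

Let $g$ be smooth. We saw in Section 2 that $\tau(g)$ is the Bismut--Freed holonomy. The eta function
\[
\eta(\cD_g,z)=\frac1{\Gamma(\frac{z+1}2)}\int_0^\infty t^{(z-1)/2}\Tr\big[\cD_ge^{-t\cD_g^2}\big]dt
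\]
is regular at $z=0$ by \cite{mu}, and the integral converges absolutely for $z\geq0$ by \eqref{abs}. So the first line of \eqref{etat} tends to $\reta(\cD_g)$, and for $\ell=\ell_L$ our limit is the invariant of \cite{dz1}. Lemma \ref{smooth} now gives \eqref{hol} for smooth $g$. The general case follows by density.

Finally, move $\psi$ along a segment of cut off functions. The path in the spectral flow starts at an operator that does not depend on $\psi$, so the jumps of the two lines of \eqref{etat} cancel. Thus $\reta_t(X,E,g)$ varies continuously. The constant in \eqref{rate} is uniform along the segment, so $\reta(X,E,g)$ varies continuously too. It is constant modulo $\mathbb Z$ by \eqref{hol}, and hence constant.
\end{proof}

Suppose that $X$ bounds a compact spin manifold $M$ over which $E$ extends, with product structures near the boundary. For $\tilde g:M\to U(N)$ put, in the conventions of \cite{dz1},
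\[
{\rm WZ}(\tilde g)=\Big(\frac1{2\pi i}\Big)^{\frac n2+1}\int_M\widehat A(R^{TM})\Tr[\exp(-R^E)]\sum_k\frac{k!}{(2k+1)!}\Tr\big[(\tilde g^{-1}d\tilde g)^{2k+1}\big].
\]
The integral converges absolutely for $\tilde g\in W^{1,n+1}$, and $W^{\alpha,n+1}(X)$ is exactly the trace space of $W^{1,n+1}(M)$.

\begin{coro}\label{wz}
If $\tilde g\in W^{1,n+1}(M,U(N))$ has trace $g$, then
\[
\tau(g)=e^{2\pi i\reta(X,E,g)}=e^{-2\pi i\,{\rm WZ}(\tilde g)}.
\]
\end{coro}

\begin{proof}
For smooth $\tilde g$, the number $\reta(X,E,g)+{\rm WZ}(\tilde g)$ is an integer by \cite[Corollary 2.6 and Remark 2.4]{dz1}. Smooth maps are dense in $W^{1,n+1}(M,U(N))$, because $\dim M=n+1$; see \cite{su,bm}. The trace map and ${\rm WZ}$ are continuous on this space. Now apply Theorem \ref{main}.
\end{proof}

\section{The optimality of the Sobolev class}

A H\"older map of exponent $\alpha$ lies in $\cG_q$ for $n+1<q<2n$. So $\reta_t$ and $\tau_t$ are defined for it, and one can ask whether they converge.

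\begin{theo}\label{sharp}
Let $X$ and $E\neq0$ be arbitrary, and suppose that $N>n/2$.

{\rm(a)} Let $\sigma>0$ and $1\leq q<\infty$. The function $\tau=e^{2\pi i\reta}$ on smooth maps has a continuous extension to $W^{\sigma,q}(X,U(N))$ if and only if \eqref{range} holds.

{\rm(b)} There is a map $g\in C^\alpha(X,U(N))$, belonging to $W^{\alpha,q}$ for every $q>n+1$, such that every point of the unit circle is a limit point of $\tau_t(g)$, and also of $e^{2\pi i\reta_t(X,E,g)}$, as $t\to0$.
\end{theo}

\begin{proof}
If \eqref{range} holds, then $W^{\sigma,q}\subset W^{\alpha,n+1}$ by the Sobolev embedding theorem, and Theorem \ref{main} applies. Otherwise one of three cases occurs: $\sigma q<n$; or $\sigma<\alpha$; or $\sigma=\alpha$ and $q>n+1$. As in \cite{bng}, we treat the first by concentration and the other two by a lacunary sum.

For smooth $U:X\to\mathfrak u(N)$, apply Corollary \ref{wz} to $e^{xU}$ on $[0,1]\times X$. This gives
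\[
\tau(e^U)=e^{2\pi iW(U)},\qquad W(U)=\int_{[0,1]\times X}\Xi\wedge(xU)^*\varpi .
\]
Here $\Xi$ is a closed real even form on $X$, normalized to have degree zero part $1$, and $\varpi$ is a closed real odd form on the vector space $\mathfrak u(N)$. The part $\varpi'$ of $\varpi$ of degree $n+1$ is a nonzero multiple of the pullback of $\Tr[(g^{-1}dg)^{n+1}]$ by the exponential map. Since $n+1\leq2N-1$, this invariant form represents a nonzero cohomology class of $U(N)$. So $\varpi'$ does not vanish at the origin. By Stokes' theorem,
\begin{equation}\label{stokes}
W(U+u)-W(U)=\int_{[0,1]\times X}\Xi\wedge(U+xu)^*\varpi .
\end{equation}

Identify $\square=(0,1)^n$ with a relatively compact cube in an oriented chart of $X$. For $v\in C_c^\infty(\square,\mathfrak u(N))$ and $\xi\in\mathfrak u(N)$, put
\[
\mathcal I(\xi)=\int_\square\varpi'_\xi(v,\partial_1v,\dots,\partial_nv)\,dy.
\]
Choose a subspace of dimension $n+1$ on which $\varpi'_0$ is a volume form. Let $v$ map with degree $\pm1$ onto a sphere through the origin in this subspace. With the right sign, $\mathcal I(0)$ is $n+1$ times the enclosed volume. So there are $c,r_0>0$ such that $c\leq\mathcal I(\xi)\leq2c$ for $|\xi|\leq r_0$.

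\smallskip
\emph{Concentration.} Let $U_\lambda(y)=bv(\lambda y)$, extended by zero. If $\sigma q<n$, then $e^{U_\lambda}\to1$ in $W^{\sigma,q}$ as $\lambda\to\infty$. The terms of $\Xi$ of positive degree contribute $o(1)$ to $W(U_\lambda)$, and the remaining term is scale invariant. Hence
\[
\lim_{\lambda\to\infty}W(U_\lambda)=\frac{\mathcal I(0)}{n+1}b^{n+1}+O(b^{n+2}).
\]
For small $b>0$ this is not an integer. Since $\tau(1)=1$, there is no continuous extension.

\smallskip
\emph{Oscillation.} For a positive integer $\lambda$, define a smooth function on $X$ by $v_\lambda(y)=\lambda^{-\alpha}v(\lambda y\bmod\mathbb Z^n)$ on $\square$, and by zero elsewhere. For fixed smooth $U$ and fixed $b$, we claim that
\begin{equation}\label{step}
\lim_{\lambda\to\infty}\big(W(U+bv_\lambda)-W(U)\big)=\frac{b^{n+1}}{n+1}\int_\square\mathcal I(U(y))\,dy.
\end{equation}
Indeed, each term in \eqref{stokes} has one factor $v_\lambda$ and some number $j\leq n$ of factors $dv_\lambda$. Its size is $O(\lambda^{-\alpha+j(1-\alpha)})$. The exponent is negative for $j<n$ and zero for $j=n$. The term with $j=n$ converges to the right side of \eqref{step} by periodic averaging.

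Define $U_0=0$ and
\[
U_j=U_{j-1}+j^{-1/(n+1)}v_{\lambda_j},\qquad g_j=e^{U_j}.
\]
We choose the integers $\lambda_j$ inductively with $\lambda_j\geq2\lambda_{j-1}$, and with $\lambda_1$ so large that $|U_j|\leq r_0$ for all $j$. By \eqref{step} we can arrange that
\[
c'/j\leq W(U_j)-W(U_{j-1})\leq C'/j
\]
with fixed positive constants. The numbers $W(U_j)$ then tend to infinity in steps that tend to zero. So every point of the circle is a limit point of $\tau(g_j)$.

Let $g$ be the uniform limit of the $g_j$. All these maps have the modulus of continuity
\[
\mathfrak m(r)=C\sum_jj^{-1/(n+1)}\lambda_j^{-\alpha}\min\{1,\lambda_jr\}.
\]
The $\lambda_j$ are lacunary, and the sequence $j^{-1/(n+1)}$ is $q$-summable for $q>n+1$. Hence $r^{-\alpha}\mathfrak m(r)$ belongs to $L^q(dr/r)$ for $n+1<q\leq\infty$. So $g\in C^\alpha$. By dominated convergence, $g_j\to g$ in $W^{\alpha,q}$ for $q>n+1$, and in every $W^{\sigma,q}$ with $\sigma<\alpha$. Since $\tau(g_j)$ diverges, this completes the proof of (a).

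For (b), we add one requirement to the induction. Once $g_j$ is chosen, take $t_j<1/j$ so that $\tau_{t_j}(g_j)$ and $e^{2\pi i\reta_{t_j}(X,E,g_j)}$ are within $1/j$ of $\tau(g_j)$. Fix $q_1\in(n+1,2n)$ and $\alpha'\in(n/q_1,\alpha)$. The functions $\tau_{t_j}$ and $e^{2\pi i\reta_{t_j}}$ are continuous on $\cG_{q_1}$, and hence in the $C^{\alpha'}$ topology. Also $\|v_\lambda\|_{C^{\alpha'}}\to0$ as $\lambda\to\infty$. We can therefore take all later $\lambda_k$ so large that the values of these two functions at $g$ and at $g_j$ differ by less than $1/j$. This proves (b).
\end{proof}

\section{Final remarks}

\begin{rk}
On a surface the optimal class is $W^{2/3,3}$. It contains all maps of finite energy. So the spectral and holonomy interpretations of the Wess--Zumino term in \cite{dz1,dz2} are valid for every field of finite energy in the WZW model.
\end{rk}

\begin{rk}
If $g\in C^\sigma$ with $\alpha<\sigma<1$, the error in \eqref{rate} is $O(t^{((n+1)\sigma-n)/2})$. The exponent tends to zero exactly at the threshold of Theorem \ref{sharp}(b).
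\end{rk}

\begin{rk}
Theorem \ref{main} holds for every $N$. Only the optimality uses $N>n/2$, which can always be arranged without changing the class in $K^1(X)$. For smaller $N$ the form $\varpi'$ vanishes, and we do not determine the threshold.
\end{rk}

\begin{rk}
The last order of cancellation in Lemma \ref{cancel} uses the symmetry $s\mapsto1-s$. Accordingly we prove that the holonomies of the connections $\nabla^{(t)}$ converge. We do not claim that the connection forms \eqref{conn} converge for each fixed $s$.
\end{rk}

\begin{thebibliography}{BBM}

\bibitem[ABP]{abp} M. F. Atiyah, R. Bott and V. K. Patodi, On the heat equation and the index theorem. \emph{Invent. Math.} 19 (1973).

\bibitem[APS]{aps} M. F. Atiyah, V. K. Patodi and I. M. Singer, Spectral asymmetry and Riemannian geometry I. \emph{Math. Proc. Cambridge Philos. Soc.} 77 (1975).

\bibitem[BCD]{bcd} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

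\bibitem[BF]{bf} J.-M. Bismut and D. S. Freed, The analysis of elliptic families I, II. \emph{Comm. Math. Phys.} 106 and 107 (1986).

\bibitem[BBM]{bbm} J. Bourgain, H. Brezis and P. Mironescu, Lifting, degree, and distributional Jacobian revisited. \emph{Comm. Pure Appl. Math.} 58 (2005).

\bibitem[BM]{bm} H. Brezis and P. Mironescu, Density in $W^{s,p}(\Omega;N)$. \emph{J. Funct. Anal.} 269 (2015).

\bibitem[BNg]{bng} H. Brezis and H.-M. Nguyen, The Jacobian determinant revisited. \emph{Invent. Math.} 185 (2011).

\bibitem[BNi]{bn} H. Brezis and L. Nirenberg, Degree theory and BMO, Part I. \emph{Selecta Math.} 1 (1995).

\bibitem[C]{c} J. Cheeger, $\eta$-invariants, the adiabatic approximation and conical singularities. \emph{J. Differential Geom.} 26 (1987).

\bibitem[CGT]{cgt} J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. \emph{J. Differential Geom.} 17 (1982).

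\bibitem[CRW]{crw} R. Coifman, R. Rochberg and G. Weiss, Factorization theorems for Hardy spaces in several variables. \emph{Ann. of Math.} 103 (1976).

\bibitem[DF]{df} X. Dai and D. S. Freed, $\eta$-invariants and determinant lines. \emph{J. Math. Phys.} 35 (1994).

\bibitem[DZ1]{dz1} X. Dai and W. Zhang, An index theorem for Toeplitz operators on odd-dimensional manifolds with boundary. \emph{J. Funct. Anal.} 238 (2006); arXiv:math/0103230.

\bibitem[DZ2]{dz2} X. Dai and W. Zhang, Eta invariant and holonomy: the even dimensional case. \emph{Adv. Math.} 279 (2015); arXiv:1205.0562.

\bibitem[DS]{ds} M. Dimassi and J. Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical Limit}. Cambridge University Press, 1999.

\bibitem[Gi]{gi} P. B. Gilkey, Curvature and the eigenvalues of the Laplacian for elliptic complexes. \emph{Adv. Math.} 10 (1973).

\bibitem[Go]{go} M. Goffeng, Analytic formulas for topological degree of non-smooth mappings: the odd-dimensional case. arXiv:1004.1018.

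\bibitem[LeW]{lew} M. Lesch and K. P. Wojciechowski, On the $\eta$-invariant of generalized Atiyah--Patodi--Singer boundary value problems. \emph{Illinois J. Math.} 40 (1996).

\bibitem[LiW]{lw} J. Lim and H. Wang, Equivariant Toeplitz index theory on odd-dimensional manifolds with boundary. arXiv:2101.00193.

\bibitem[LM]{lm} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications I}. Springer, 1972.

\bibitem[M\"u]{mu} W. M\"uller, Eta invariants and manifolds with boundary. \emph{J. Differential Geom.} 40 (1994).

\bibitem[N]{n} C. Nelson, The adiabatic b-calculus and the global anomaly formula on manifolds with boundary. arXiv:2610.16938.

\bibitem[RS]{rs} T. Runst and W. Sickel, \emph{Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations}. de Gruyter, 1996.

\bibitem[SU]{su} R. Schoen and K. Uhlenbeck, Boundary regularity and the Dirichlet problem for harmonic maps. \emph{J. Differential Geom.} 18 (1983).

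\bibitem[T]{t} M. E. Taylor, \emph{Tools for PDE}. American Mathematical Society, 2000.

\bibitem[W]{w} E. Witten, Global gravitational anomalies. \emph{Comm. Math. Phys.} 100 (1985).

\bibitem[X]{x} Z. Xie, Relative index pairing and odd index theorem for even dimensional manifolds. arXiv:1001.4822.

\end{thebibliography}

\end{document}
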